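\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hc}{H^1_c}
\newcommand{\Hr}{H^1_r}

\title{A short construction of the normalized differentials\\ on spectral curves of the sinh-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Kappeler and Widmer constructed normalized differentials on the spectral curves of the periodic sinh-Gordon equation, for all potentials in a complex neighborhood of the real ones, and located their zeroes. We give a short proof of their theorem, including its uniform estimates. The period conditions are written as a linear system. At a real potential, the mean value theorem and Lagrange's interpolation formula bound the inverse of this system by one constant for all the differentials.

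\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the sinh-Gordon equation for a complex valued function $u$,
\[
u_{tt}-u_{xx}=-\sinh u,\qquad x\in\T=\R/\Z,\quad t\in\R .
\]
Its purpose is to give a simpler proof of the main theorem of Kappeler and Widmer \cite{KW}, whose notation we keep. Let $P=\sqrt{1-\partial_x^2}$. The potential $v=(q,p)=(u,-P^{-1}u_t)$ ranges over $\Hc=H^1(\T,\C^2)$, and $\Hr=H^1(\T,\R^2)$ is the subspace of real potentials. The Lax operator of the equation is
\[
Q(v)=\begin{pmatrix}-J\partial_x+A&B\\B&0\end{pmatrix},
\]
where
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
A=-\frac{Pp+q_x}{4}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
B=\frac14\begin{pmatrix}e^{-q/2}&0\\0&e^{q/2}\end{pmatrix}.
\]
For $\lm\in\C^*=\C\setminus\{0\}$ let $M(x,\lm,v)$ solve $\partial_xM=J(\lm-A-B^2/\lm)M$ with $M(0,\lm,v)=I$, and put
\[
\Delta(\lm,v)=\tfrac12\operatorname{tr}M(1,\lm,v),\qquad \chi_p=\Delta^2-1 .
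\]
The zeroes of $\chi_p(\cdot,v)$ are the periodic and antiperiodic eigenvalues of $Q(v)$. The spectral curve is $\{(\lm,w)\in\C^*\times\C:w^2=\chi_p(\lm,v)\}$.

To state the theorem we have to label these zeroes, which accumulate at $0$ and at $\infty$. For $k\ge1$ let
\[
D_k=\{\lm:|\lm-k\pi|<\pi/3\},\qquad D_{-k}=\{\lm:(16\lm)^{-1}\in D_k\}.
\]
Every $v_0\in\Hr$ is the center of a ball $W_{v_0}\subset\Hc$ which has \emph{isolating neighborhoods} (see Appendix \ref{app}). These are pairwise disjoint open discs $U_k$, $k\in\Z$, with the following properties.
\begin{itemize}
\item[(I1)] They are centered on the real axis and ordered from left to right, their closures lie in $\{\operatorname{Re}\lm>0\}$, and $U_k=D_k$ for large $|k|$.
\item[(I2)] For $v\in W_{v_0}$, the even function $\chi_p(\cdot,v)$ has exactly two zeroes $\lm_k^-,\lm_k^+$ in each $U_k$, counted with multiplicity, and none outside the discs $\pm U_k$.
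\end{itemize}
Make any such choice for each $v_0$ and let $\hat W=\bigcup_{v_0}W_{v_0}$. The segment $G_k=[\lm_k^-,\lm_k^+]$ is the $k$th gap. It does not depend on the choice, since the zeroes are ordered by modulus.

The two ends of $\C^*$ are put on the same footing by the coordinates
\[
z_1(\lm)=\lm,\qquad z_2(\lm)=-\frac1{16\lm},
\]
each of which is its own inverse. Relabel the discs $\pm U_k$ by
\[
U_{1,k}=U_k,\quad U_{2,k}=-U_{-k}\quad(k\ge0),\qquad U_{j,-k}=-U_{j,k}\quad(k\ge1,\ j=1,2),
\]
and relabel the segments $\pm G_k$ as $G_{j,k}\subset U_{j,k}$ in the same way. Thus $z_j(U_{j,k})=\{|z-k\pi|<\pi/3\}$ for large $|k|$. Let $\lm_{j,k}^\pm$ be the images under $z_j$ of the endpoints of $G_{j,k}$, with $\lm_{j,k}^-\le\lm_{j,k}^+$ if $v$ is real. For complex $v$ their order will not matter. Put
\[
\tau_{j,k}=(\lm_{j,k}^++\lm_{j,k}^-)/2,\qquad \gamma_{j,k}=\lm_{j,k}^+-\lm_{j,k}^-,
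\]
and let $\Gamma_{j,k}\subset U_{j,k}$ be a contour going once counterclockwise around $G_{j,k}$. The \emph{canonical root} $\sqrt[c]{\chi_p}$ is the analytic square root of $\chi_p$ on $\C^*\setminus\bigcup G_{j,k}$ which is asymptotic to $-\ii\sin\lm$ on the circles $|\lm|=N\pi+\pi/2$ as $N\to\infty$. It is constructed in Lemma \ref{lem:root}.

Let $\pi_0=1$ and $\pi_k=k\pi$ for $k\ne0$, and write $\ell^2_k$ for the $k$th term of a square summable sequence. The differentials in question are $\psi_n\dd\lm/\sqrt{\chi_p}$, $n\ge0$, with
\begin{equation}\label{eq:psi}
\psi_n(\lm)=-\frac1{\pi_n}\,\frac{\psi_{n,1}(\lm)\,\psi_{n,2}(\lm)}{\psi_{n,2}(\infty)},\qquad
\psi_{n,1}(\lm)=\prod_{k\ne n}\frac{\sigma^n_{1,k}-\lm}{\pi_k},\qquad
\psi_{n,2}(\lm)=\prod_{k\in\Z}\frac{\sigma^n_{2,k}+\frac1{16\lm}}{\pi_k}.
\end{equation}
The products are limits of the partial products over $|k|\le K$. With the convention $\sigma_{1,n}^n=\tau_{1,n}$, one requires
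\begin{equation}\label{eq:sigma}
z_j(\sigma^n_{j,k})\in U_{j,k},\qquad \sigma_{j,k}^n=k\pi+\ell^2_k\qquad(j=1,2,\ k\in\Z).
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{KW}}]\label{thm:main}
The space $\Hr$ has an open neighborhood $W\subset\hat W$, invariant under $\mathcal I_{rec}:(q,p)\mapsto(-q,p)$, such that for all $v\in W$ and $n\ge0$ there is a function $\psi_n$ of the form \eqref{eq:psi}, \eqref{eq:sigma} with the following properties.
\begin{itemize}
\item[\rm(i)] For all $m\in\Z$,
\[
\frac1{2\pi}\int_{\Gamma_{1,m}}\frac{\psi_n(\lm)}{\sqrt[c]{\chi_p(\lm)}}\dd\lm=\delta_{nm},\qquad
\frac1{2\pi}\int_{\Gamma_{2,m}}\frac{\psi_n(\lm)}{\sqrt[c]{\chi_p(\lm)}}\dd\lm=0 .
\]
\item[\rm(ii)] The zeroes $\sigma_{1,k}^n$, $k\neq n$, and $(-16\sigma_{2,k}^n)^{-1}$, $k\in\Z$, are analytic functions of $v\in W$.
\item[\rm(iii)] $\sigma_{j,k}^n-\tau_{j,k}=\gamma_{j,k}^2\,\ell_k^2$ for $j=1,2$, with $\ell^2$-norms bounded uniformly in $n$ and locally uniformly on $W$.
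\item[\rm(iv)] If $v$ is real, then $\lm_{j,k}^-\le\sigma_{j,k}^n\le\lm_{j,k}^+$ for all $j$ and $k$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:unique}
The set $W$ is covered by balls $V_{v_0}\subset W_{v_0}$, $v_0\in\Hr$. On $V_{v_0}$, condition \eqref{eq:sigma} refers to the discs chosen for $v_0$, and $\psi_n$ is the only function of the form \eqref{eq:psi}, \eqref{eq:sigma} that satisfies {\rm(i)}. See Lemma \ref{lem:periods}.
\end{rem}

\noindent{\em Comments:}
The main difficulty is that $W$ and the bound in (iii) must not depend on $n$. The proof in \cite{KW} extends the method of \cite{KP,GK} and treats (i) as a nonlinear system for the zeroes. The four blocks of its Jacobian are estimated, the Jacobian is inverted by the Fredholm alternative, and the solution is continued from $v=0$ by the implicit function theorem. Uniformity in $n$ takes a further argument: the Jacobians converge in norm as $n\to\infty$, and the limit is invertible too.

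We prove one a priori estimate instead. Our unknowns are the coefficients of a partial fraction series, so the system is linear. For real $v$, each equation prescribes an average over a gap with respect to a probability measure, and the operator of the system depends on $n$ only through these measures. An average of a real function is one of its values. Lagrange's interpolation formula therefore bounds the inverse operator by a constant that is \emph{independent of the measures} (Proposition \ref{prop:key}). A Neumann series then solves all the systems on one complex ball. No compact operators, limit operator or continuation in $v$ are needed. After scaling by the radii of the discs, the two ends of $\C^*$ are treated together.

Several ingredients are due to others. The reduction to a linear system is an idea of Kappeler and Topalov \cite{KT}, who used it for the Zakharov--Shabat operator (see also \cite{KLT}). They rely on a vanishing theorem for differentials and, for uniformity in $n$, on a limiting system. Their method reaches potentials far from the real ones, which ours does not. Klein \cite{Kl} writes normalized differentials for the elliptic sinh-Gordon equation as linear combinations of infinite products. Interpolation at one point per gap, together with the mean value theorem for real potentials, goes back to McKean and Trubowitz \cite{MT}; see also \cite{MV} and, for the sinh-Gordon equation, \cite{M}. In \cite{KW} these two tools show that the Jacobian is injective. Our contribution is to make that step quantitative, uniformly over all measures, and to derive the whole theorem from it. No lemma of \cite{KW} is used in the proof.

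\medskip
\noindent{\em Organisation:}
Section \ref{sec:setup} lists the results that we quote. Sections \ref{sec:real} and \ref{sec:prod} contain elementary estimates for the discs and express the periods as averages. The a priori estimate is proved in Section \ref{sec:interp}, and Theorem \ref{thm:main} in Section \ref{sec:proof}. Appendix \ref{app} recalls why isolating neighborhoods exist.

\section{Setup}\label{sec:setup}

For $N\ge1$ let $K_N$ be the circle $|\lm|=N\pi+\pi/2$, and let $K_{-N}=z_2(K_N)$. We use four basic facts on the spectrum of $Q(v)$ from \cite[Theorem 2.2 and Lemmas 2.14, 2.17, 3.11, 3.17]{KW18}. They are also the starting point of \cite{KW}, and we take them in the form used there.
\begin{itemize}
\item[(S1)] $\Delta$ is analytic on $\C^*\times\Hc$, and $\chi_p(-\lm,q,p)=\chi_p(\lm,q,p)=\chi_p(z_2(\lm),-q,p)$.
\item[(S2)] For each $v$, $\chi_p(\lm,v)=-(1+o(1))\sin^2\lm$ uniformly on $K_N$ as $N\to\infty$.
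\item[(S3)] Each potential has a neighborhood on which, for some $N$, $\chi_p$ has two zeroes in each of the discs $\pm D_k$ with $|k|>N$, has $8N+4$ zeroes between $K_{-N}$ and $K_N$, and has no others.
\item[(S4)] The two zeroes in $D_k$ are $k\pi+\ell_k^2$ as $k\to+\infty$, locally uniformly in $v$.
\end{itemize}
By (S1) and (S4), locally uniformly on $\hat W$,
\begin{equation}\label{eq:asym}
\lm_{j,k}^\pm=k\pi+\ell_k^2\qquad(j=1,2,\ k\in\Z).
\end{equation}

We also use three standard facts of complex analysis.

\smallskip
\noindent{\em Sine type products} \cite[Lemmas C.1 and C.5]{GK}. If $\sigma_k=k\pi+\ell^2_k$, then $S_\sigma(z)=\prod_{k\in\Z}(\sigma_k-z)/\pi_k$ is entire, its zeroes are exactly the $\sigma_k$, and $S_\sigma(z)=-(1+o(1))\sin z$ uniformly on $K_N$ as $N\to\infty$.

\smallskip
\noindent{\em Liouville's theorem.} An analytic function on $\C^*$ that is uniformly bounded on the circles $K_{\pm N}$, $N$ large, is constant. Indeed, it is bounded by the maximum principle, so the singularity at $0$ is removable.

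\smallskip
\noindent{\em Analytic maps} (cf.\ \cite[Appendix A]{GK}). A pointwise limit of uniformly bounded analytic functions is analytic. So is a bounded map into $\ell^2$, or into the bounded operators on $\ell^2$, whose entries are analytic. If $f$ is analytic on the ball $\|v-v_0\|<\varrho$, with values in a Banach space, then Schwarz's lemma gives
\begin{equation}\label{eq:schwarz}
\|f(v)-f(v_0)\|\le\frac{2\sup\|f\|}{\varrho}\,\|v-v_0\| .
\end{equation}

\section{Real and almost real potentials}\label{sec:real}

Fix $v_0\in\Hr$ and its isolating neighborhoods. We work on a ball $V\subset W_{v_0}$ centered at $v_0$, which will be shrunk finitely many times, always independently of $n$.

The letters $a=(j,k)$ and $b$ denote elements of $\{1,2\}\times\Z$, and $\ell^2$ is the complex sequence space over this set, with norm $\|\cdot\|$. Constants $C$ may depend on $v_0$ and the discs, but not on $a$, $b$, $n$, $\lm$ or $v\in V$. We write $X\asymp Y$ if $C^{-1}Y\le X\le CY$.

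Let $c_a$ and $r_a$ be the center and the radius of $U_a$, and let
\[
E=\C^*\setminus\bigcup_aU_a,\qquad
\kappa_a(\lm)=\begin{cases}r_a/|\lm-c_a|,&\lm\notin U_a,\\0,&\lm\in U_a.\end{cases}
\]
Then $\kappa_a\le1$, and $E$ contains every $\partial U_a$ as well as $K_{\pm N}$ for large $N$.

\begin{lem}\label{lem:discs}
{\rm(i)} For $a=(j,k)$ and $\lm,\zeta\in\overline{U_a}$, one has $|z_j(\lm)-z_j(\zeta)|\asymp|\lm-\zeta|/r_a$.

\noindent{\rm(ii)} For all $\lm\in\C^*$, one has $\sum_a\kappa_a(\lm)^2\le C$.
\end{lem}

\begin{proof}
Finitely many indices can be ignored, because $0\notin\overline{U_a}$ and $\kappa_a\le1$. So assume that $k\ne0$ and $z_j(U_a)=\{|z-k\pi|<\pi/3\}$. For $j=1$ both claims are then clear. For $j=2$ we have $r_a\asymp k^{-2}$, and $|\lm|\asymp|k|^{-1}$ on $\overline{U_a}$. Thus (i) follows from $z_2(\lm)-z_2(\zeta)=(\lm-\zeta)/(16\lm\zeta)$. For (ii), let $\lm\notin U_a$ and $z=z_2(\lm)$. Since $z_2(k\pi)\in U_a$,
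\[
\kappa_a(\lm)\le\frac{2r_a}{|\lm-z_2(k\pi)|}\le\frac{C|z|}{|k|\,|z-k\pi|}\le\frac C{|k|}+\frac C{|z-k\pi|}.
\]
Here $|z-k\pi|\ge\pi/3$, so the sum of the squares is bounded independently of $z$.
\end{proof}

Denote the endpoints of $G_a$ by $e_a^\pm=z_j(\lm_a^\pm)$, and put
\[
t_a=(e_a^++e_a^-)/2,\qquad g_a=e_a^+-e_a^-,\qquad \eps_a=|g_a|/r_a .
\]
By Lemma \ref{lem:discs}(i), $\eps_a\asymp|\gamma_a|$.

\begin{lem}\label{lem:gaps}
The functions $t_a$ and $g_a^2$ are analytic on $W_{v_0}$. There are a ball $V$ and a number $\theta<1$ such that for all $v\in V$,
\[
\sum_a\eps_a^2\le C,\qquad G_a\subset\{|\lm-c_a|\le\theta r_a\}\quad\text{for all }a .
\]
\end{lem}

\begin{proof}
Analyticity follows from $(e_a^+)^m+(e_a^-)^m=\frac1{2\pi\ii}\int_{\partial U_a}\lm^m\,\partial_\lm\chi_p/\chi_p\dd\lm$ for $m=1,2$. The bound on $\sum\eps_a^2$ follows from \eqref{eq:asym}. At $v=v_0$, \eqref{eq:asym} and Lemma \ref{lem:discs}(i) give $\operatorname{dist}(e_a^\pm,\partial U_a)\ge r_a/C$. The analytic functions $(t_a-c_a)/r_a$ and $g_a^2/r_a^2$ are bounded by $4$. By \eqref{eq:schwarz} they are close to their values at $v_0$, uniformly in $a$, if $V$ is small. The same then holds for the unordered pair $(e_a^\pm-c_a)/r_a$, which gives $\theta$.
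\end{proof}

We shall use the inclusion in the form
\begin{equation}\label{eq:kernel}
\frac{r_a}{|\lm-\zeta|}\le\frac{\kappa_a(\lm)}{1-\theta}\qquad(\zeta\in G_a,\ \lm\notin U_a).
\end{equation}

\section{Product representations and canonical root}\label{sec:prod}

Let $v\in V$. Call a sequence $s=(s_a)$ \emph{admissible} if $s_a\in U_a$ for all $a$ and
\[
d(s)=\big\|\big((s_a-t_a)/r_a\big)_a\big\|<\infty .
\]
By Lemma \ref{lem:discs}(i) and \eqref{eq:asym}, the last condition is equivalent to $z_j(s_{j,k})=k\pi+\ell_k^2$. A \emph{gap sequence} is a sequence $\xi$ with $\xi_a\in G_a$ for all $a$. It is admissible, with $d(\xi)\le C$. Examples are $t$, $e^+$ and $e^-$. For $y\in\ell^2$ and admissible $s$ define
\[
h_y(\lm)=\sum_a\frac{r_ay_a}{\lm-t_a},\qquad \Pi_s(\lm)=\prod_a\frac{\lm-s_a}{\lm-t_a}.
\]
A superscript $a$ on a sum or a product means that the term with index $a$ is omitted.

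\begin{lem}\label{lem:bounds}
Let $y\in\ell^2$, let $s$ be admissible, and let $\xi$ be a gap sequence. Then $h_y$ and $\Pi_s$ are meromorphic on $\C^*$, and $h_y\to0$, $\Pi_s\to1$ as $\lm\to\infty$ in $E$. On $E$,
\[
|h_y|\le C\|y\|,\qquad|\Pi_s|\le e^{Cd(s)},\qquad|\Pi_\xi|\asymp1,
\]
with constants independent of $y$, $s$, $\xi$. The same bounds hold for $h_y^a$, $\Pi_s^a$, $\Pi^a_\xi$ on $\overline{U_a}$. The assertions on $h_y$ remain true if its poles $t_a$ are moved to the points $\xi_a$.
\end{lem}

\begin{proof}
By \eqref{eq:kernel}, Lemma \ref{lem:discs}(ii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\sum_{a:\,\lm\notin U_a}\frac{r_a|y_a|}{|\lm-\xi_a|}\le C\|y\|
\end{equation}
for every gap sequence $\xi$, in particular for $\xi=t$. This bounds the sums. The factors of $\Pi_s$ are $1+(t_a-s_a)/(\lm-t_a)$, and those of $1/\Pi_\xi$ are $1+(\xi_a-t_a)/(\lm-\xi_a)$. So \eqref{eq:CS} and $|1+w|\le e^{|w|}$ bound the products. Applied to tails, \eqref{eq:CS} gives uniform convergence on $E$ and, after removal of finitely many terms, on any compact subset of $\C^*$. The limits at $\infty$ can therefore be taken term by term.
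\end{proof}

Using the principal branch of the square root, put
\[
\rho_a(\lm)=\Big(1-\frac{g_a^2}{4(\lm-t_a)^2}\Big)^{-1/2}\quad(\lm\notin G_a),\qquad R=\prod_a\rho_a .
\]
Note that $\rho_a^{-2}=(\lm-e_a^+)(\lm-e_a^-)/(\lm-t_a)^2$. Outside $U_a$, \eqref{eq:kernel} gives $|\rho_a|\asymp1$ and then $|\rho_a-1|\le C\eps_a^2$. Hence $R$ is analytic and zero free on $\C^*\setminus\bigcup G_a$, tends to $1$ as $\lm\to\infty$ in $E$, and is analytic in $v$ for each $\lm\in E$. Moreover, by Lemma \ref{lem:bounds},
\begin{equation}\label{eq:R}
R^{-2}=\Pi_{e^+}\Pi_{e^-},\qquad |R|\asymp1\ \text{ on }E,\qquad|R^a|\asymp1\ \text{ on }\overline{U_a}.
\end{equation}
If $v$ is real, then $R^a>0$ on $G_a$, since each factor is positive there.

\begin{lem}\label{lem:root}
The canonical root exists. Let $n\ge0$ and $\nu=(1,n)$. Through $s_{j,k}=z_j(\sigma_{j,k}^n)$, the functions $\psi_n$ of the form \eqref{eq:psi}, \eqref{eq:sigma} correspond to the admissible sequences $s$ with $s_\nu=t_\nu$, and
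\begin{equation}\label{eq:quot}
\frac{\psi_n(\lm)}{\sqrt[c]{\chi_p(\lm)}}=\frac{R(\lm)\,\Pi_s(\lm)}{\ii\,(\lm-t_\nu)} .
\end{equation}
\end{lem}

\begin{proof}
For admissible $s$ let $\sigma_j=(z_j(s_{j,k}))_{k\in\Z}$ and
\[
F_s(\lm)=S_{\sigma_1}(\lm)\,\frac{S_{\sigma_2}(z_2(\lm))}{S_{\sigma_2}(0)}
=\prod_k\frac{s_{1,k}-\lm}{\pi_k}\;\prod_k\Big(1-\frac{s_{2,k}}\lm\Big).
\]
This function is analytic on $\C^*$, its zeroes are the $s_a$, and $F_s=F_t\,\Pi_s$. As $N\to\infty$, it is asymptotic to $-\sin\lm$ on $K_N$ and to a nonzero multiple of $\sin z_2(\lm)$ on $K_{-N}$. By (S1) and (S2), the analytic function $\chi_p/(F_{e^+}F_{e^-})$ is thus uniformly bounded on the circles $K_{\pm N}$ and tends to $-1$ on $K_N$. Liouville's theorem and \eqref{eq:R} give
\[
\chi_p=-F_{e^+}F_{e^-}=-F_t^2/R^2 .
\]
So $\ii F_t/R$ is an analytic square root of $\chi_p$, and its asymptotics are those of $\sqrt[c]{\chi_p}$. Finally, \eqref{eq:sigma} says that $s$ is admissible, and \eqref{eq:psi} says that $\psi_n=F_s/(\lm-t_\nu)$.
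\end{proof}

The periods of \eqref{eq:quot} are averages over the gaps. For a continuous function $f$ on $G_a$ let
\[
\langle f\rangle_a=\frac1\pi\int_0^\pi f\big(t_a+\tfrac12g_a\cos\phi\big)\dd\phi .
\]

\begin{lem}\label{lem:mean}
If $f$ is analytic on $U_a$, then
\[
\frac1{2\pi\ii}\int_{\Gamma_a}\frac{\rho_a(\lm)f(\lm)}{\lm-t_a}\dd\lm=\langle f\rangle_a,\qquad
\big|\langle(\lm-t_a)f\rangle_a\big|\le|g_a|^2\max_{G_a}|f'| .
\]
\end{lem}

\begin{proof}
For the identity, insert the elementary integral
\[
\frac{\rho_a(\lm)}{\lm-t_a}=\frac1\pi\int_0^\pi\frac{\mathrm d\phi}{\lm-t_a-\frac12g_a\cos\phi}
\]
and apply Cauchy's formula. In the inequality, $f$ may be replaced by $f-f(t_a)$, because $\langle\lm-t_a\rangle_a=0$.
\end{proof}

\section{Interpolation}\label{sec:interp}

We consider functions $f=f_\infty+h_y$ with $f_\infty\in\C$ and $y\in\ell^2$. For each $a$, the function
\begin{equation}\label{eq:bracket}
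[f]_a(\lm)=\frac{\lm-t_a}{r_a}f(\lm)=y_a+\frac{\lm-t_a}{r_a}\big(f_\infty+h_y^a(\lm)\big)
\end{equation}
is analytic near $\overline{U_a}$. By Lemma \ref{lem:bounds},
\begin{equation}\label{eq:osc}
\big|[f]_a-y_a\big|\le C\eps_a\big(|f_\infty|+\|y\|\big)\quad\text{on }G_a .
\end{equation}
Lagrange's formula recovers $f$ from $f_\infty$ and one value of each $[f]_a$. We need two consequences.

\begin{lem}\label{lem:lagrange}
Let $v\in V$, let $\xi$ be a gap sequence, and put $x_a=[f]_a(\xi_a)$.
\begin{itemize}
\item[\rm(i)] If $f_\infty=1$ and $x=0$, then $f=\Pi_\xi$.
\item[\rm(ii)] If $f_\infty=0$, then $\|y\|\le C\|x\|$, with $C$ independent of $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:osc}, $x\in\ell^2$. Put $\tilde x_a=x_a/\Pi_\xi^a(\xi_a)$, so that $|\tilde x_a|\asymp|x_a|$. On $U_a$ we have $f/\Pi_\xi=r_a[f]_a/((\lm-\xi_a)\Pi_\xi^a)$. Thus the only singularities of $f/\Pi_\xi$ in $\C^*$ are at most simple poles at the $\xi_a$, with residues $r_a\tilde x_a$. It follows that
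\begin{equation}\label{eq:lagrange}
\frac{f(\lm)}{\Pi_\xi(\lm)}=f_\infty+\sum_b\frac{r_b\tilde x_b}{\lm-\xi_b}.
\end{equation}
Indeed, the difference of the two sides is analytic on $\C^*$. By Lemma \ref{lem:bounds} it is bounded on $E$ and tends to $0$ as $\lm\to\infty$ in $E$, so it vanishes by Liouville's theorem. This proves (i). If $f_\infty=0$, then on $U_a$ formula \eqref{eq:lagrange} reads
\[
[f]_a(\lm)=\Pi_\xi^a(\lm)\Big(\tilde x_a+\frac{\lm-\xi_a}{r_a}\sum_{b\ne a}\frac{r_b\tilde x_b}{\lm-\xi_b}\Big).
\]
At $\lm=t_a$ we obtain $|y_a|\le C(|x_a|+\eps_a\|x\|)$. Since $\sum\eps_a^2\le C$, (ii) follows.
\end{proof}

For real potentials, point values can be replaced by arbitrary averages.

\begin{prop}\label{prop:key}
Let $v\in V$ be real, and for each $a$ let $\mu_a$ be a probability measure on $G_a$. Then
\[
(T_\mu y)_a=\int_{G_a}[h_y]_a\dd\mu_a
\]
defines an isomorphism $T_\mu$ of $\ell^2$, and $\|T_\mu^{-1}\|\le C$ with $C$ independent of the measures.
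\end{prop}

\begin{proof}
By \eqref{eq:osc}, $T_\mu$ is bounded. If $y$ is real, then $[h_y]_a$ is real and continuous on the interval $G_a$. By the mean value theorem, $(T_\mu y)_a=[h_y]_a(\xi_a)$ for some $\xi_a\in G_a$. Lemma \ref{lem:lagrange}(ii) gives
\begin{equation}\label{eq:apriori}
\|y\|\le C\|T_\mu y\| .
\end{equation}
Since $T_\mu$ preserves real sequences, \eqref{eq:apriori} extends to complex $y$ by taking real and imaginary parts.

For $0\le\alpha\le1$, the operator $(1-\alpha)I+\alpha T_\mu$ belongs to the probability measures $(1-\alpha)\delta_{t_a}+\alpha\mu_a$. It therefore satisfies \eqref{eq:apriori} with the same constant. By the Neumann series, invertibility passes from $\alpha=0$ to $\alpha=1$ in finitely many steps of equal length.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $n\ge0$ and let $\nu=(1,n)$. We suppress $n$ in the notation; neither $V$ nor any constant will depend on it. In view of \eqref{eq:quot}, we first find a function $H=1+h_y$ with $y_\nu=0$ such that $RH/(\lm-t_\nu)$ has period zero along every $\Gamma_a$, $a\neq\nu$. We then show that $H$ is a product $\Pi_s$.

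For $a\ne\nu$ define on $U_a$
\[
\Phi_a(\lm)=\frac{t_a-t_\nu}{\lm-t_\nu}\,R^a(\lm).
\]
Since $t_\nu\notin U_a$, Lemma \ref{lem:gaps} shows that $|\lm-t_\nu|\asymp|c_a-t_\nu|$ on $G_a$. With \eqref{eq:R} this gives
\begin{equation}\label{eq:Phi}
|\Phi_a|\asymp1\ \text{ on }G_a,\qquad\text{and}\qquad\Phi_a>0\ \text{ on $G_a$ if $v$ is real.}
\end{equation}
For $f=f_\infty+h_y$ put $L_\nu f=y_\nu$ and, for $a\ne\nu$,
\begin{equation}\label{eq:L}
L_af=\frac{t_a-t_\nu}{2\pi\ii\,r_a}\int_{\Gamma_a}\frac{R(\lm)f(\lm)}{\lm-t_\nu}\dd\lm=\big\langle\Phi_a\,[f]_a\big\rangle_a ,
\end{equation}
where the second equality comes from Lemma \ref{lem:mean}. The conditions on $H$ are $L_aH=0$ for all $a$, that is,
\begin{equation}\label{eq:system}
Ty=-\beta,\qquad\text{where}\quad (Ty)_a=L_ah_y,\quad\beta_a=L_a1 .
\end{equation}
The diagonal entries of $T$ are $T_{\nu\nu}=1$ and $T_{aa}=\langle\Phi_a\rangle_a$ for $a\ne\nu$.

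\begin{lem}\label{lem:solve}
After shrinking $V$, the system \eqref{eq:system} has a unique solution $y\in\ell^2$ for each $v\in V$. It is analytic in $v$ and real for real $v$. Moreover $\|y\|\le C$ and $|T_{aa}|\ge1/C$.
\end{lem}

\begin{proof}
By \eqref{eq:osc} and \eqref{eq:Phi}, $\|T\|$ and $\|\beta\|$ are bounded by $C$ on $V$. Their entries are analytic in $v$, as one sees by moving the contour in \eqref{eq:L} to $\partial U_a$. Hence $T$ and $\beta$ are analytic. They are real for real $v$.

At $v=v_0$ define $\mu_\nu=\delta_{t_\nu}$ and, for $a\neq\nu$, $\int f\dd\mu_a=\langle\Phi_af\rangle_a/\langle\Phi_a\rangle_a$. By \eqref{eq:Phi} these are probability measures, and $T_{aa}(v_0)\asymp1$. Since
\[
T(v_0)=\operatorname{diag}\big(T_{aa}(v_0)\big)\,T_\mu ,
\]
Proposition \ref{prop:key} gives $\|T(v_0)^{-1}\|\le C$. By \eqref{eq:schwarz}, $\|T(v)-T(v_0)\|\le C\|v-v_0\|$. So on a smaller ball, independent of $n$, we have $|T_{aa}|\ge1/C$, and the Neumann series yields an analytic inverse with $\|T(v)^{-1}\|\le C$. Take $y=-T^{-1}\beta$.
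\end{proof}

From now on $y$ denotes this solution and $H=1+h_y$.

\begin{lem}\label{lem:zeros}
After shrinking $V$ again, $H=\Pi_s$ for an admissible sequence $s$ with $s_\nu=t_\nu$. Each $s_a$ is analytic on $V$, lies in $G_a$ if $v$ is real, and satisfies
\begin{equation}\label{eq:sy}
|s_a-t_a|\le Cr_a|y_a| .
\end{equation}
\end{lem}

\begin{proof}
Let $v$ be real. By \eqref{eq:Phi} and \eqref{eq:L}, the equation $L_aH=0$ forces the real function $[H]_a$ to vanish at some $\xi_a\in G_a$; for $a=\nu$ take $\xi_\nu=t_\nu$. By Lemma \ref{lem:lagrange}(i), $H=\Pi_\xi$.

In particular, $|H(\cdot,v_0)|\ge1/C$ on $E$, and $H(\cdot,v_0)$ has winding number $0$ along each $\partial U_a$. For $\lm\in E$, the function $H(\lm,\cdot)$ is analytic and bounded by $C$ on $V$. By \eqref{eq:schwarz} we can shrink $V$, independently of $n$, so that
\[
|H(\lm,v)-H(\lm,v_0)|\le\tfrac12|H(\lm,v_0)|\qquad(\lm\in E,\ v\in V).
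\]
Then for all $v\in V$ we have $|H|\ge1/C$ on $E$, and the winding numbers are still $0$. So $[H]_a=(\lm-t_a)H/r_a$ has exactly one zero $s_a$ in $U_a$, counted with multiplicity. By \eqref{eq:bracket}, $[H]_a$ is analytic on $U_a\times V$, so $s_a$ is analytic in $v$ by the argument principle. For real $v$ it equals $\xi_a$.

The function $(\lm-s_a)/[H]_a$ is analytic near $\overline{U_a}$ and bounded by $Cr_a$ on $\partial U_a$. By the maximum principle, $|\lm-s_a|\le Cr_a|[H]_a(\lm)|$ on $U_a$. At $\lm=t_a$ this is \eqref{eq:sy}. It follows that $s$ is admissible and $s_\nu=t_\nu$. Finally, $\Pi_s/H$ is analytic on $\C^*$, bounded on $E$, and tends to $1$ as $\lm\to\infty$ in $E$. By Liouville's theorem it equals $1$.
\end{proof}

Put $\sigma_{j,k}^n=z_j(s_{j,k})$ and define $\psi_n$ by \eqref{eq:psi}. Then \eqref{eq:sigma} holds.

\begin{lem}\label{lem:periods}
For $v\in V$, $\psi_n$ satisfies Theorem \ref{thm:main}{\rm(i)}, and no other function of the form \eqref{eq:psi}, \eqref{eq:sigma} does.
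\end{lem}

\begin{proof}
By \eqref{eq:quot} and \eqref{eq:system}, the periods along $\Gamma_a$ vanish for $a\ne\nu$. Hence for large $N$, with both circles oriented counterclockwise, Cauchy's theorem gives
\[
\frac1{2\pi}\int_{\Gamma_\nu}\frac{\psi_n}{\sqrt[c]{\chi_p}}\dd\lm
=\frac1{2\pi\ii}\int_{K_N}\frac{RH}{\lm-t_\nu}\dd\lm-\frac1{2\pi\ii}\int_{K_{-N}}\frac{RH}{\lm-t_\nu}\dd\lm .
\]
Let $N\to\infty$. The first term tends to $1$, since $RH\to1$ on $K_N$. The second tends to $0$, since its integrand stays bounded and $K_{-N}$ shrinks to a point.

Suppose that an admissible $\tilde s$ with $\tilde s_\nu=t_\nu$ also gives a solution. The residue of $\Pi_{\tilde s}$ at $t_a$ is $r_a\tilde y_a$, where $\tilde y_a=(t_a-\tilde s_a)\Pi^a_{\tilde s}(t_a)/r_a$. By Lemma \ref{lem:bounds} and Liouville's theorem, $\tilde y\in\ell^2$ and $\Pi_{\tilde s}=1+h_{\tilde y}$. Thus $\tilde y$ solves \eqref{eq:system}. Hence $\tilde y=y$ and $\tilde s=s$.
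\end{proof}

\begin{lem}\label{lem:estimate}
For $v\in V$ and $a=(j,k)$,
\[
|\sigma_a^n-\tau_a|\le C|\gamma_a|^2\Big(\eta_a+\frac1{1+|k|}\Big),\qquad\text{where}\quad
\eta_a=\kappa_a(t_\nu)+\sum_b\eps_b^2\,\kappa_a(t_b),
\]
and $\|\eta\|\le C$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:discs}(ii) and the triangle inequality in $\ell^2$, $\|\eta\|\le C(1+\sum_b\eps_b^2)\le C$. Since $\sigma_\nu^n=\tau_\nu$, we may assume $a\ne\nu$. Put $\Psi_a=\Phi_a\,(1+h_y^a)$. By \eqref{eq:bracket}, the equation $L_aH=0$ reads
\[
T_{aa}\,y_a=-r_a^{-1}\big\langle(\lm-t_a)\Psi_a\big\rangle_a .
\]
Lemmas \ref{lem:mean} and \ref{lem:solve} therefore give
\begin{equation}\label{eq:ya}
|y_a|\le C\eps_a^2\,\max_{G_a}\,r_a|\Psi_a'| .
\end{equation}
Both factors of $\Psi_a$ are bounded by $C$ on $G_a$, and
\[
\frac{\Phi_a'}{\Phi_a}=-\frac1{\lm-t_\nu}-\sum_{b\ne a}\frac{g_b^2\,\rho_b^2}{4(\lm-t_b)^3},\qquad
(h_y^a)'=-\sum_{b\ne a}\frac{r_by_b}{(\lm-t_b)^2}.
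\]
For $\lm\in G_a$ and $b\ne a$, \eqref{eq:kernel} yields both $r_a/|\lm-t_b|\le C\kappa_a(t_b)$ and $r_b/|\lm-t_b|\le C\kappa_b(\lm)\le C$. Hence
\begin{equation}\label{eq:Psi}
r_a|\Psi_a'(\lm)|\le C\kappa_a(t_\nu)+C\sum_{b\ne a}\big(\eps_b^2+|y_b|\,\kappa_b(\lm)\big)\kappa_a(t_b)\qquad(\lm\in G_a).
\end{equation}
By $\kappa_a\le1$ and the Cauchy--Schwarz inequality, the right side is at most $C$. So \eqref{eq:ya} and $y_\nu=0$ give $|y_b|\le C\eps_b^2$ for all $b$. With this bound, the right side of \eqref{eq:Psi} is at most $C\eta_a$, and \eqref{eq:ya} improves to $|y_a|\le C\eps_a^2\eta_a$. By \eqref{eq:sy} and Lemma \ref{lem:discs}(i),
\[
|\sigma_a^n-z_j(t_a)|\le C|y_a|\le C|\gamma_a|^2\eta_a .
\]
It remains to compare $z_j(t_a)$ with $\tau_a$. For $j=1$ they are equal. For $j=2$,
\[
z_2(t_a)=\frac{\lm_a^+\lm_a^-}{\tau_a}=\tau_a-\frac{\gamma_a^2}{4\tau_a},
\]
and $|\tau_a|\ge(1+|k|)/C$ because $\tau_a$ lies in the disc $z_2(U_a)$.
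\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $v_0\in\Hr$ we have found a ball $V_{v_0}=V$ on which (i)--(iv) hold for all $n\ge0$. Indeed, (i) is Lemma \ref{lem:periods} and (iii) is Lemma \ref{lem:estimate}. Properties (ii) and (iv) follow from Lemma \ref{lem:zeros}, since for real $v$ the map $z_j$ sends $G_{j,k}$ onto $[\lm_{j,k}^-,\lm_{j,k}^+]$.

Suppose that two of these balls meet. Their intersection is convex and, as the centers are real, contains the real part of each of its points. It therefore contains a nonempty open subset of $\Hr$. On that subset both solutions $s$ are gap sequences, hence admissible for either family of discs, and they agree by Lemma \ref{lem:periods}. By the identity theorem they agree on the whole intersection.

The zeroes are thus well defined and analytic on $W'=\bigcup_{v_0}V_{v_0}\subset\hat W$. The set $W=W'\cap\mathcal I_{rec}(W')$ has all the required properties.
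\end{proof}

\appendix
\section{Appendix: Isolating neighborhoods}\label{app}

The statement of Theorem \ref{thm:main} presupposes discs with (I1) and (I2). For completeness we recall the standard argument for their existence (cf.\ \cite[Section 4]{KW}).

For real $v$ the operator $Q(v)$ is self-adjoint, so the zeroes of $\chi_p$ are real. By (S1) and (S3), the positive ones form a sequence $\dots\le\lm_k^-\le\lm_k^+\le\lm_{k+1}^-\le\dots$ with $\lm_k^\pm\in D_k$ for large $|k|$. By (S3) and Rouch\'e's theorem, each $\lm_k^\pm$ is continuous on $\Hr$. Hence $\Delta(\lm_k^\pm(v),v)\in\{1,-1\}$ is constant on $\Hr$. Since $\Delta(\lm,0)=\cos(\lm-\frac1{16\lm})$, its value is $(-1)^k$. In particular $\lm_k^+<\lm_{k+1}^-$ for all $k$.

Given $v_0\in\Hr$, take $N$ from (S3). Put $U_k=D_k$ for $|k|>N$. For $|k|\le N$, let $U_k$ be a disc whose diameter is a real interval slightly larger than $G_k(v_0)$. These discs are pairwise disjoint and satisfy (I1). Property (I2) holds on a ball around $v_0$, by (S3) and by Rouch\'e's theorem applied to the finitely many discs with $|k|\le N$.

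\end{document}
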